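\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Comparing Two Horizons: An Elementary Proof of the Limit Theorem for a Class of Bandit Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker chooses repeatedly among finitely many lotteries whose distributions she knows. Chen, Epstein and Zhang showed that her optimal value converges as the horizon grows, and that the limit depends only on the extreme mean-variance pairs. This paper derives their theorem, under its original hypotheses, from one inequality between two finite horizons. The proof uses backward induction, Taylor's formula and the variance of a binomial distribution. It needs no differential equation, continuous-time process or earlier limit theorem. Their central limit theorem and their results on specialization follow as applications.
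\end{abstract}

\section{Introduction}

A decision-maker (DM) has $n$ turns and $K$ arms. At each turn she pulls one arm and receives a fresh draw from its known distribution. She cares about her average payoff and about the accumulated fluctuation of payoffs around their means. The arm she prefers may therefore depend on her luck so far. How does her optimal value $V_n$ behave when $n$ is large?

The main theorem of Chen, Epstein and Zhang (2022), henceforth CEZ, gives three answers. The values converge, the limit is determined by the means and variances of the arms, and only the extreme mean-variance pairs affect it. The theorem is restated below as Theorem~\ref{thm-value}. CEZ prove it by approximating $V_n$ with the solution of a nonlinear partial differential equation (PDE). They rely on continuous-time dynamic programming and on a regularity estimate for that solution, and they treat riskless arms by a further perturbation.

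None of the three assertions mentions continuous time, and we prove them without it. Take two sets of arms, and suppose that every mean-variance pair in the second is a mixture of pairs in the first. We show that
\[
V_n'\le V_m+\text{a small error}\qquad\text{whenever } n\ge m \text{ and } m \text{ is large},
\]
where the prime refers to the second set. Comparing a set with itself gives convergence. Comparing two sets in both directions gives the other two assertions.

The inequality comes from one construction. We average the value functions of the $m$-turn problem over a small random shift of the state and over a \emph{binomial number of remaining turns}. The shift makes them smooth. The binomial average spreads $m$ turns over $n$, with no error in the dynamic programming inequality.

Related work is reviewed next. Section~\ref{sec-model} gives the model and the results, and the proofs are in the Appendix. The proof of Theorem~\ref{thm-value} ends with Section~\ref{app-main} and uses nothing that comes after it.

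\subsection{Related literature}

Theorem~\ref{thm-value} is a form of the nonlinear central limit theorem (CLT) of Peng (2008, 2019), whose proof rests on interior regularity for fully nonlinear PDEs. Song (2026) sharpens that regularity to obtain a rate of convergence when variances are positive. Other proofs replace regularity by a different body of theory. Rokhlin (2015) uses half-relaxed limits of viscosity theory, and Blessing and Kupper (2022) use a comparison principle for convex semigroups. Guo and Li (2023), following Dolinsky, Nutz and Soner (2012), use tightness, the martingale CLT and the stability of stochastic integrals.

The closest work, and the simplest earlier proof known to us, is Krylov (2020). He treats zero means, H\"older utility and moments of order above two. We take from him the idea that a Bellman inequality survives smoothing by convolution, an idea he traces to Krylov (1997). His proof starts from the continuous-time control problem and its Bellman principle. It establishes H\"older estimates for both the continuous and the discrete value, smooths each in time and space, and bounds their difference by two separate arguments, one using It\^o's formula. Huang and Liang (2019) extend the method to nonzero means, and Blessing, Jiang, Kupper and Liang (2023) to convex semigroups. These papers obtain rates, which we do not seek. In our proof there is no limit object to construct, no time derivative to estimate and only one direction to prove.

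Two further ideas are borrowed. Summing one-step Taylor errors is the method of Lindeberg (1922). Randomizing the number of iterations of a contraction, at a cost of square-root order, is familiar from semigroup theory (Chernoff 1968; Miyadera and Oharu 1970), and Crandall and Liggett (1971) prove convergence by comparing two step sizes with binomial weights. Our contribution is to combine such a comparison with Krylov's smoothing, so that two discrete problems can be compared directly.

\section{The Model}\label{sec-model}

\subsection{Preliminaries}

Arm $k\in\{1,\dots,K\}$ pays $X_{k,i}$ at turn $i$. These random variables are independent, and $X_{k,i}$ is distributed as $X_k$, which has finite mean $\mu_k$ and finite variance $\sigma_k^2\ge0$. Put
\[
\A=\{(\mu_k,\sigma_k^2):1\le k\le K\},
\]
and let $\A^{ext}$ be the set of extreme points of the convex hull $\co\A$.

A strategy $\theta=(\theta_i)_{i\ge1}$ selects arm $\theta_i$ at turn $i$ and earns $Z_i^\theta=X_{\theta_i,i}$. We require $\theta_i$ to be measurable with respect to the $\sigma$-field $\mathcal H^\theta_{i-1}$ generated by the earlier choices and earnings, with $\mathcal H_0^\theta$ trivial. The set of these strategies is $\Theta$.

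\subsection{Utility}

Given an index $u:\R^2\to\R$, utility at horizon $n$ is
\[
U_n(\theta)=E\,u\Big(\frac1n\sum_{i=1}^nZ_i^\theta,\ \frac1{\sqrt n}\sum_{i=1}^n\big(Z_i^\theta-E[Z_i^\theta\mid\mathcal H_{i-1}^\theta]\big)\Big).
\]
Write $z=(x,y)$, and let $|z|$ be the Euclidean norm. The hypothesis of CEZ is that, for some $c>0$ and $g\ge1$,
\begin{equation}\label{hyp}
u\text{ is continuous},\qquad |u(z)|\le c(1+|z|^{g-1}),\qquad \max_kE|X_k|^g<\infty.
\end{equation}

\subsection{The value of a set of arms}

Let $V_n=\sup_{\theta\in\Theta}U_n(\theta)$. Primes mark the corresponding objects for a second finite set of arms, evaluated with the same $u$.

\begin{theorem}[CEZ, Theorem 1]\label{thm-value}
Assume (\ref{hyp}) for each set of arms considered.
\begin{description}
\item[(i) Convergence:] The finite limit $V=\lim_nV_n$ exists.
\item[(ii) Two moments suffice:] If $\A'=\A$, then $V'=V$. Hence the limit may be written $V(\A)$.
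\item[(iii) Other arms are redundant:] $V(\A)=V(\A^{ext})$.
\end{description}
\end{theorem}

The reason is as follows. One pull of arm $k$ changes the expectation of a smooth function $f$ of the two arguments of $u$ by about $L_kf/n$, where
\[
L_kf=\mu_k\,\partial_xf+\tfrac12\sigma_k^2\,\partial^2_{yy}f .
\]
This expression is linear in $(\mu_k,\sigma_k^2)$, so its maximum over arms depends only on $\co\A$. It also shows that one pull at horizon $n$ is worth about as much as a chance $m/n$ of one pull at horizon $m$. The obstacle is that value functions need not be smooth. But the inequalities they satisfy are linear, one for each arm, and so they survive averaging.

\medskip
\noindent\textbf{Remark}: CEZ also express $V$ as the value of a Brownian control problem. This formula is Proposition~\ref{prop-clt} in the Appendix, where it is deduced from Theorem~\ref{thm-value}.

\subsection{Strategies and specialization}

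A strategy $\theta$ is \emph{asymptotically optimal} if $V_n-U_n(\theta)\to0$. Let $\theta^j$ be the strategy that always pulls arm $j$. The two results here are applications of Theorem~\ref{thm-value}, and together they contain Theorems 2 and 3 of CEZ.

\begin{theorem}\label{thm-special}
Assume (\ref{hyp}). If $L_ju\ge L_ku$ for every $k$, in the sense of distributions, then $\theta^j$ is asymptotically optimal and $V=\int u(\mu_j,\cdot)\,d\mathbb N(0,\sigma_j^2)$.
\end{theorem}

The condition holds if $u$ is increasing in $x$ and concave in $y$, and arm $j$ has both the highest mean and the lowest variance. This is Theorem 2 of CEZ. For twice continuously differentiable $u$ the condition is a pointwise inequality, and one obtains their Theorem 3(i)--(ii).

\begin{theorem}\label{thm-two}
Let $K=2$, $\mu_1>\mu_2$ and $\sigma_1>\sigma_2\ge0$. In (i) and (iii), assume (\ref{hyp}).
\begin{description}
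\item[(i)] Let $u=x-\alpha y^2I_{\{y<0\}}$ with $\alpha>0$. Then $\theta^1$ is asymptotically optimal if and only if $\alpha\le\alpha^*:=(\mu_1-\mu_2)/(\sigma_1^2-\sigma_2^2)$, and $\theta^2$ never is.
\item[(ii)] Let $u=x-\alpha I_{\{y<0\}}$ with $\alpha>0$, and let $\sigma_2>0$. Then neither $\theta^1$ nor $\theta^2$ is asymptotically optimal.
\item[(iii)] Let $u=\varphi(x)+\alpha y$, and let $x^*=\lambda\mu_1+(1-\lambda)\mu_2$ maximize $\varphi$ on $[\mu_2,\mu_1]$. Then $V=\varphi(x^*)$. It is asymptotically optimal to pull arm 1 at turn $i+1$ exactly when its number $\kappa_i$ of earlier pulls is at most $\lambda i$. The strategy $\theta^j$ is asymptotically optimal if and only if $\varphi(\mu_j)=V$.
\end{description}
\end{theorem}

Parts (i) and (ii) are sharper than the statements in CEZ, which leave some values of $\alpha$ undecided. In (i), for example, they rule out $\theta^1$ only for $\alpha>\frac43\alpha^*$.

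\section{Concluding Comments}

The proof of Theorem~\ref{thm-value} rests on two features of the model. Payoff distributions do not depend on the state, so smoothing commutes with pulling an arm. DM maximizes, so her value satisfies a linear inequality for each arm. Nothing is divided by a variance, which is why riskless arms need no separate treatment. Moments above the second serve only to control the growth of $u$.

\appendix
\section{Appendix: Proofs}

Write $\|\cdot\|$ for the supremum norm. At horizon $n$, a pull of arm $k$ moves the state by
\[
D_{k,n}=\Big(\frac{X_k}{n},\frac{X_k-\mu_k}{\sqrt n}\Big),\qquad\text{so}\qquad |D_{k,n}|\le\frac{R_k}{\sqrt n},\quad R_k:=|X_k|+|X_k-\mu_k|.
\]
Define
\[
Q_{k,n}f(z)=Ef(z+D_{k,n}),\qquad T_nf=\max_kQ_{k,n}f,\qquad Gf=\max_kL_kf.
\]
The operator $T_n$ is monotone and commutes with adding constants, so $\|T_nf-T_nh\|\le\|f-h\|$. It commutes with translations, so it does not increase Lipschitz constants. The state after $i$ of the $n$ turns is
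\[
Y_i^\theta=\sum_{l=1}^i\Big(\frac{Z_l^\theta}{n},\frac{Z_l^\theta-\mu_{\theta_l}}{\sqrt n}\Big).
\]
Since every $X_{k,i}$ is independent of the past, $E[Z_i^\theta\mid\mathcal H_{i-1}^\theta]=\mu_{\theta_i}$. Thus $U_n(\theta)=Eu(Y_n^\theta)$.

\begin{lemma}[Backward induction]\label{lem-dp}
If $f$ is a bounded or nonnegative Borel function, then $\sup_\theta Ef(Y_n^\theta)=T_n^nf(0)$.
\end{lemma}

\noindent\textbf{Proof:} Let $\mathcal G_i$ be generated by all the $X_{k,l}$ with $l\le i$. Then $\theta_i$ and $Y^\theta_{i-1}$ are $\mathcal G_{i-1}$-measurable, while each $X_{k,i}$ is independent of $\mathcal G_{i-1}$. With $h=T_n^{n-i}f$,
\[
E[h(Y_i^\theta)\mid\mathcal G_{i-1}]=Q_{\theta_i,n}h(Y_{i-1}^\theta)\le T_nh(Y_{i-1}^\theta).
\]
Equality holds if $\theta_i$ is the first $k$ that maximizes $Q_{k,n}h(Y_{i-1}^\theta)$, and this rule defines a strategy. Take expectations for $i=n,\dots,1$. \done

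\subsection{Proof of Theorem \ref{thm-value}}\label{app-main}

All three parts come from the following comparison.

\begin{proposition}\label{prop-compare}
If both sets of arms satisfy (\ref{hyp}) and $\A'\subset\co\A$, then
\[
\limsup_{n\to\infty}V_n'\le\liminf_{m\to\infty}V_m.
\]
\end{proposition}

We need two applications of Taylor's formula. The second serves only to reduce the problem to smooth $u$ with compact support.

\begin{lemma}\label{lem-taylor}
There are numbers $\eta_n\to0$, depending only on the arms, such that
\[
\|n(T_nf-f)-Gf\|\le M\eta_n
\]
for every bounded $f\in C^3(\R^2)$ whose second and third derivatives have operator norm at most $M$.
\end{lemma}

\noindent\textbf{Proof:} The value $f(z+h)$ differs from its second-order Taylor polynomial at $z$ by at most $M|h|^2\min\{1,|h|\}$. Put $h=D_{k,n}$, take expectations and multiply by $n$. The terms of first and second order give
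\[
L_kf+\frac{\sigma_k^2}{\sqrt n}\,\partial^2_{xy}f+\frac{EX_k^2}{2n}\,\partial^2_{xx}f.
\]
Hence $\|n(Q_{k,n}f-f)-L_kf\|\le M\eta_n$ for every $k$, where
\[
\eta_n=\max_kE\Big[R_k^2\Big(\frac2{\sqrt n}+\min\Big\{1,\frac{R_k}{\sqrt n}\Big\}\Big)\Big].
\]
By dominated convergence $\eta_n\to0$. Now maximize over $k$. \done

\begin{lemma}\label{lem-moment}
Assume (\ref{hyp}). Let $r=\max\{g,2\}$ and $\psi(z)=(1+|z|^2)^{r/2}$. Then $\sup_{n,\theta}E\psi(Y_n^\theta)<\infty$.
\end{lemma}

\noindent\textbf{Proof:} We have $|\nabla\psi|\le r\psi$, and the Hessian of $\psi$ has norm at most $r^2(1+|z|^2)^{r/2-1}$. Also $1+|z+th|^2\le2(1+|z|^2)(1+|h|^2)$ for $0\le t\le1$. So Taylor's formula gives
\[
\psi(z+h)\le\psi(z)+\nabla\psi(z)\cdot h+C_r\,\psi(z)\,(|h|^2+|h|^r).
\]
Each of $|ED_{k,n}|$, $E|D_{k,n}|^2$ and $E|D_{k,n}|^r$ is $O(1/n)$. Therefore $T_n\psi\le(1+C/n)\psi$ with $C$ independent of $n$, and $T_n^n\psi(0)\le e^C$. Apply Lemma~\ref{lem-dp}. \done

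\noindent\textbf{Proof of Proposition \ref{prop-compare}:} By (\ref{hyp}), $u/\psi$ is continuous and vanishes at infinity, so it is a uniform limit of functions in $C_c^\infty(\R^2)$. Hence, for every $\delta>0$,
\begin{equation}\label{approx}
|u-\tilde u|\le\delta\psi\quad\text{for some }\tilde u\in C_c^\infty(\R^2).
\end{equation}
By Lemma~\ref{lem-moment}, replacing $u$ by $\tilde u$ changes $V_n$ and $V_n'$ by $O(\delta)$, uniformly in $n$. In particular, both sequences are bounded, and we may assume that $u\in C_c^\infty(\R^2)$. Let $\Lambda$ be its Lipschitz constant.

\smallskip
\noindent\textbf{Step 1: Average the shorter problem.} Fix $\epsilon>0$ and $n\ge m\ge1$, and put $v_j=T_m^ju$ for all $j\ge0$. Each $v_j$ is $\Lambda$-Lipschitz and bounded by $\|u\|$, and $v_m(0)=V_m$. By Lemma~\ref{lem-taylor}, there is a constant $b$, independent of $m$ and $j$, with
\begin{equation}\label{time}
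\|v_{j+1}-v_j\|\le\|T_mu-u\|\le b/m.
\end{equation}
Let $\zeta$ have a smooth density supported in $\{|z|\le\epsilon\}$. Independently, toss a coin that shows heads with probability $m/n$, and let $N_i$ count the heads in the first $i$ tosses. Define
\[
f_i(z)=E\,v_{N_i}(z+\zeta),\qquad 0\le i\le n.
\]
Derivatives of $f_i$ fall on the density of $\zeta$. So the second and third derivatives are bounded by a constant $M$ that depends only on $\|u\|$ and that density, and not on $i$, $m$ or $n$.

For every arm $k$ we have $v_{j+1}\ge Q_{k,m}v_j$. Conditioning on toss $i+1$ and using Fubini's theorem,
\[
f_{i+1}(z)-f_i(z)=\frac mn\,E\big[(v_{N_i+1}-v_{N_i})(z+\zeta)\big]\ge\frac mn\big(Q_{k,m}f_i(z)-f_i(z)\big).
\]
Maximizing over $k$ gives
\begin{equation}\label{key}
m(T_mf_i-f_i)\le n(f_{i+1}-f_i).
\end{equation}

\noindent\textbf{Step 2: Change the arms and the horizon.} Because $\A'\subset\co\A$, each $L'_k$ is a convex combination of $L_1,\dots,L_K$. Thus $G'f_i\le Gf_i$. Put $e=M(\eta_m+\eta_n')$. Two uses of Lemma~\ref{lem-taylor}, followed by (\ref{key}), give
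\[
n(T_n'f_i-f_i)\le Gf_i+M\eta_n'\le m(T_mf_i-f_i)+e\le n(f_{i+1}-f_i)+e.
\]
That is, $T_n'f_i\le f_{i+1}+e/n$. Iterating, $(T_n')^nf_0\le f_n+e$.

\smallskip
\noindent\textbf{Step 3: Remove the averaging.} At one end, $u\le f_0+\Lambda\epsilon$. At the other, $N_n$ has mean $m$ and variance at most $m$, so (\ref{time}) gives
\[
f_n(0)\le v_m(0)+\Lambda\epsilon+\frac bm\,E|N_n-m|\le V_m+\Lambda\epsilon+\frac b{\sqrt m}.
\]
Since $V_n'=(T_n')^nu(0)$, we conclude that
\[
V_n'\le V_m+2\Lambda\epsilon+\frac b{\sqrt m}+M(\eta_m+\eta_n')\qquad\text{for all }n\ge m.
\]
Take the upper limit in $n$, then the lower limit in $m$, and finally let $\epsilon\to0$. \done

\noindent\textbf{Proof of Theorem \ref{thm-value}:} The sequence $(V_n)$ is bounded, and Proposition~\ref{prop-compare} with two identical sets of arms gives (i). Applied in both directions, the proposition gives $V'=V$ whenever $\co\A'=\co\A$. This proves (ii). It also proves (iii), because a convex polygon is the convex hull of its extreme points. \done

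\subsection{The central limit theorem}

Let $B$ be a standard Brownian motion relative to a filtration $(\mathcal F_t)$.\footnote{CEZ take $B$ to be one coordinate of a planar Brownian motion, with the filtration generated by both coordinates.} A \emph{control} is a progressively measurable process $a=(a^{(1)},a^{(2)})$ on $[0,1]$ with values in $[\A]=\{(\mu_k,\sigma_k):1\le k\le K\}$. Put
\[
\xi^a=(\xi_1^a,\xi_2^a)=\Big(\int_0^1a_s^{(1)}ds,\ \int_0^1a_s^{(2)}dB_s\Big).
\]
Controls are uniformly bounded, so by the Burkholder--Davis--Gundy inequality $\sup_aE|\xi^a|^p<\infty$ for every $p\ge1$.

\begin{proposition}[CEZ, Proposition 6]\label{prop-clt}
Under (\ref{hyp}), $V=\sup_aEu(\xi^a)$. The supremum is unchanged if controls use only the arms in $\A^{ext}$.
\end{proposition}

\noindent\textbf{Proof:} By (\ref{approx}) and the moment bounds, we may again take $u\in C_c^\infty(\R^2)$, with Lipschitz constant $\Lambda$. Call the supremum $W$. Let $W_n\le W$ be the supremum over \emph{step controls}, those that are constant and $\mathcal F_{(i-1)/n}$-measurable on each cell $((i-1)/n,i/n]$.

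First, $W_n\to W$, by a standard approximation. Given $a$, let $\bar a^n$ equal zero on the first cell, and on each later cell the average of $a$ over the preceding one. This averaging is a contraction of $L^2[0,1]$ that tends to the identity on continuous functions, hence on all of $L^2[0,1]$. By bounded convergence, $\bar a^n\to a$ in $L^2([0,1]\times\Omega)$. Let $a^n$ be the point of $[\A]$ nearest to $\bar a^n$, with ties broken by index. It is a step control, and $|a^n-a|\le2|\bar a^n-a|$. The It\^o isometry gives $\xi^{a^n}\to\xi^a$ in $L^2$, so $\liminf_nW_n\ge Eu(\xi^a)$.

Next, let $V_n'$ be the value for normally distributed arms with $\A'=\A$. Represent their payoffs as $\mu_k+\sigma_k\sqrt n\,(B_{i/n}-B_{(i-1)/n})$. The proof of Lemma~\ref{lem-dp} applies with $\mathcal G_i=\mathcal F_{i/n}$, since it does not use independence across arms. It shows that $V_n'=\sup Eu(Y_n^\theta)$ over all $\theta$ with $\theta_i$ measurable for $\mathcal F_{(i-1)/n}$. These $\theta$ correspond to the step controls $a$, and $Y_n^\theta=\xi^a+(\xi_2^a/\sqrt n,0)$. Hence $|V_n'-W_n|\le\Lambda\max_k\sigma_k/\sqrt n$.

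Theorem~\ref{thm-value}(ii) now gives $V=V'=W$. The last assertion follows from Theorem~\ref{thm-value}(iii). \done

The case of a single arm shows that, under (\ref{hyp}),
\begin{equation}\label{single}
U_n(\theta^j)\to Eu(\mu_j,\sigma_jB_1).
\end{equation}

\subsection{Proof of Theorem \ref{thm-special}}

Let $u_\epsilon(z)=Eu(z+\zeta)$, with $\zeta$ as in Step 1. This function is smooth, its derivatives grow polynomially, and $L_ku_\epsilon\le L_ju_\epsilon$ pointwise. Therefore
\[
w(t,x,y)=Eu_\epsilon\big(x+(1-t)\mu_j,\ y+\sigma_jB_{1-t}\big)
\]
satisfies $\partial_tw+L_kw\le\partial_tw+L_jw=0$ for all $k$. By It\^o's formula, every control satisfies $Eu_\epsilon(\xi^a)\le w(0,0,0)=Eu_\epsilon(\mu_j,\sigma_jB_1)$. Let $\epsilon\to0$ by dominated convergence, and apply Proposition~\ref{prop-clt} and (\ref{single}). \done

\subsection{Proof of Theorem \ref{thm-two}}

In (i) and (ii), $u=x+\phi(y)$. For distinct arms $j,k$ with $\sigma_j>0$, and for $0<\tau<1$, put
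\[
\Delta(y)=\tau(\mu_k-\mu_j)+E\phi(y+\sigma_kB_\tau)-E\phi(y+\sigma_jB_\tau).
\]
Consider the control that uses arm $j$ until time $1-\tau$, and then changes to arm $k$ for the remaining time exactly when $\Delta(\sigma_jB_{1-\tau})>0$. Its gain over always using arm $j$ is $E[\Delta(\sigma_jB_{1-\tau})^+]$. In both cases $\Delta$ is continuous, so the gain is positive as soon as $\Delta$ is positive somewhere.

\medskip
\noindent\textbf{Proof of (i):} Here $L_1u-L_2u=(\sigma_1^2-\sigma_2^2)(\alpha^*-\alpha I_{\{y<0\}})$, so Theorem~\ref{thm-special} applies if $\alpha\le\alpha^*$. For the other claims it suffices, by Proposition~\ref{prop-clt} and (\ref{single}), to find a control with a positive gain.

For $j=1$ and $\alpha>\alpha^*$, we have $\Delta(y)\to\tau(\sigma_1^2-\sigma_2^2)(\alpha-\alpha^*)>0$ as $y\to-\infty$. For $j=2$ and $\sigma_2>0$, we have $\Delta(y)\to\tau(\mu_1-\mu_2)>0$ as $y\to+\infty$. For $j=2$ and $\sigma_2=0$, use arm 1 until $\sigma_1B$ first reaches $-\delta$, and arm 2 afterwards. Then $\xi_2^a\ge-\delta$. By the reflection principle, arm 1 is used throughout with probability $P(|\sigma_1B_1|<\delta)$. The gain is thus at least $(\mu_1-\mu_2)P(|\sigma_1B_1|<\delta)-\alpha\delta^2$, which is positive for small $\delta>0$.

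\medskip
\noindent\textbf{Proof of (ii):} By the classical CLT, $U_n(\theta^j)\to\mu_j-\alpha/2$, so it suffices to show that $\liminf_nV_n>\mu_1-\alpha/2$. Take $j=1$, and let $\Phi$ be the standard normal distribution function. For small $\tau$,
\[
\Delta(\sqrt\tau)=\alpha\big[\Phi(-1/\sigma_1)-\Phi(-1/\sigma_2)\big]-\tau(\mu_1-\mu_2)>0.
\]
The control described above then has $Eu(\xi^a)>\mu_1-\alpha/2$, and $P(\xi_2^a=0)=0$. The index $u^\delta=x-\alpha\min\{1,(1-y/\delta)^+\}$ is at most $u$ and satisfies (\ref{hyp}) with $g=2$. By Proposition~\ref{prop-clt}, $\liminf_nV_n\ge Eu^\delta(\xi^a)$. The right side tends to $Eu(\xi^a)$ as $\delta\downarrow0$.

\medskip
\noindent\textbf{Proof of (iii):} Every control has $\xi_1^a\in[\mu_2,\mu_1]$ and $E\xi_2^a=0$, so $V\le\varphi(x^*)$. The stated strategy is deterministic, and $|\kappa_i-\lambda i|\le1$ by induction. Its average payoff therefore tends to $x^*$ in $L^2$. Lemma~\ref{lem-moment} and (\ref{hyp}) give uniform integrability, so its utility tends to $\varphi(x^*)$. The last claim follows from (\ref{single}). \done

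\end{document}
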